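# Maximal SUSY threshold corrections to quark and lepton mixing for arbitrary soft terms

Claude

*Autonomous unpublished manuscript*

## Abstract

In the minimal $SO(10)$ grand unified theory (GUT), all Yukawa matrices can be diagonalized together, and supersymmetric (SUSY) threshold corrections then induce fermion mixing. The largest such mixing has been estimated numerically for universal sfermion masses and one texture of A-terms. In this paper, we bound it analytically, at one loop, for arbitrary sfermion mass matrices, A-terms, gaugino masses and phases. For a stable vacuum and large $\tan\beta$, the mixing of the top quark with the lighter up-type quarks is at most $\sqrt2\,\epsilon_u$, where $\epsilon_u\simeq 2\alpha_s/3\pi$. If the sfermion masses do not mix the third generation with the others, the maximum is exactly $\epsilon_u$. We construct soft terms which approach this value, and show that their vacuum is the global minimum of the full tree-level potential. We also obtain bounds for down-type quarks and charged leptons, and for metastable vacua. The up-type bounds decrease with the SUSY scale and lie below $|V_{cb}|$. Therefore, $V_{cb}$ cannot be generated in the up sector for any spectrum with a long-lived vacuum.

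## 1 Introduction

Of the unitary matrices which diagonalize the quark Yukawa couplings, the standard model (SM) is sensitive only to one product, the Cabibbo-Kobayashi-Maskawa (CKM) matrix. Beyond the SM, the individual diagonalizing matrices become observable, for example through sfermion exchange or proton decay. It is therefore useful to know how large their mixing angles can be.

In the minimal $SO(10)$ GUT, a single Yukawa matrix couples quarks and leptons to the Higgs fields, and there is no mixing at tree level. SUSY threshold corrections change this [1, 2]. At large $\tan\beta$, off-diagonal squark masses can produce the observed quark mixing [3]. Off-diagonal trilinear couplings (A-terms) can do the same [4, 5]. In Ref. [5], it was noted that generating $V_{cb}$ in the up sector may destabilize the vacuum, but the question was left open.

Large A-terms are restricted by charge and color breaking (CCB) minima [6] and by the vacuum lifetime [7]. Such restrictions have been applied to radiative fermion masses for chosen spectra [8], and in a scan over anarchic sfermion masses [9].

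The closest work is that of Muramatsu and Shigekami [10], who asked how large the threshold-induced mixing can be in the minimal $SO(10)$ model. They took universal sfermion and gaugino masses at the GUT scale and a single $(1,3)$–$(3,1)$ A-term, and maximized the $(1,3)$ angles numerically. For the left-handed up-type quarks, they found $0.27\times10^{-3}$, $1.5\times10^{-3}$ and $8.2\times10^{-3}$ at $M_{\rm SUSY}=2$, 10 and 100 TeV. These results do not tell whether the growth continues, or whether other soft terms give much more. We are not aware of a bound which holds for all spectra.

In this paper, we derive such bounds. The new ingredient is an inequality which turns a CCB condition into a bound on the gaugino loop, with every mass eliminated. It applies to the $(1,3)$ and $(2,3)$ angles of all six diagonalizing matrices. Since the soft terms at the SUSY scale are arbitrary, any GUT boundary condition is covered. The momentum-integral form of the loop and the use of field directions with general flavor content follow Ref. [9].

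We fix the notation and assumptions in Sec. 2, and prove the inequality in Sec. 3. The bounds and their consequences are given in Sec. 4, and we conclude in Sec. 5. Appendix A lists the threshold corrections, Appendix B derives the vacuum constraints, and Appendix C constructs the soft terms which reach the maximum.

## 2 Notation

For $\psi=u,d,e$, the relevant parts of the superpotential and the soft potential are

$$
\begin{aligned}
W&\supset\sum_\psi H^0_\psi\,\psi^TY_\psi\psi^c-\mu H_u^0H_d^0,\\
V_{\rm soft}&\supset\tilde\psi^\dagger m_L^2\tilde\psi+\tilde\psi^{c\dagger}m_R^2\tilde\psi^c+\big(H^0_\psi\,\tilde\psi^TA_\psi\tilde\psi^c+{\rm h.c.}\big),
\end{aligned}\tag{1}
$$

where $H_e\equiv H_d$. In each sector, $m_L^2$ and $m_R^2$ are arbitrary positive definite matrices and $A_\psi$ is an arbitrary complex matrix. The gaugino masses $M_a$ and $\mu$ are also arbitrary. The electroweak couplings are $g$ and $g'$, with $g_Z^2=g^2+g'^2$. We take $\tan\beta\ge1.3$ and write $c=|\cos2\beta|$.

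We make the following approximations.

1. The sfermion masses and the heavy Higgs mass $m_A$ are much larger than the electroweak scale (the decoupling limit).
2. The threshold corrections are the one-loop chirality-flipping self-energies [11], as in Ref. [10]. Wave-function corrections are not included.
3. The scalar potential is the tree-level one, with couplings evaluated at $M_{\rm SUSY}$.
4. Only the third generation has tree-level Yukawa couplings, $Y_\psi=h_\psi\,\mathbf e_3\mathbf e_3^T$, where $\mathbf e_i$ are the basis vectors in generation space.

The terms dropped in the last step carry a factor $h_c/h_t\simeq0.004$, $h_s/h_b\simeq0.02$ or $h_\mu/h_\tau\simeq0.06$. For $d$ and $e$ they can be enhanced by $\tan\beta$.

The trilinear couplings of the light Higgs doublet are

$$
X_u=A_u\sin\beta-\mu^*Y_u\cos\beta,\qquad X_{d,e}=A_{d,e}\cos\beta-\mu^*Y_{d,e}\sin\beta,\tag{2}
$$

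and the SM Yukawa matrices are

$$
Y_u^{\rm SM}=Y_u\sin\beta+\Delta_u,\qquad Y_{d,e}^{\rm SM}=Y_{d,e}\cos\beta+\Delta_{d,e},\tag{3}
$$

where $\Delta_\psi$ is the threshold correction. The matrix $L_\psi^TY_\psi^{\rm SM}R_\psi$ is diagonal, and its third entry is the measured coupling $y_\psi=y_t,y_b,y_\tau$. We define

$$
\sin^2\theta^\psi_L=|(L_\psi)_{13}|^2+|(L_\psi)_{23}|^2,\tag{4}
$$

and $\theta^\psi_R$ in the same way. In the parametrization of Ref. [10], $\sin^2\theta=|s_{13}|^2+c_{13}^2|s_{23}|^2$. A bound on $\theta$ therefore restricts both angles.

Finally, we need a measure of the flavor violation in $m_L^2$. If its $(1,3)$ and $(2,3)$ elements vanish, we set $\sigma_L=0$ and call it *unmixed*. Otherwise, $\sigma_L=\ln(m_{L,\max}/m_{L,\min})$, where $m^2_{L,\max}$ and $m^2_{L,\min}$ are its extreme eigenvalues. We also define

$$
n_L=\frac12\left(1-\frac1{\cosh^4\sigma_L}\right),\qquad p_L=\min\left(\frac12,\ \sinh\sigma_L\right),\tag{5}
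$$

and likewise for $R$. Both quantities lie between 0 and $1/2$.

## 3 Method of the calculation

### 3.1 Bound on the gaugino loop

The gluino and bino loops give $\Delta_\psi\supset-\sum_aC_a^\psi J[M_a;X_\psi]$. The coefficients $C_a^\psi$ are listed in Appendix A, and

$$
J[M;X]=M^*\!\int_0^\infty\!\frac{t\,dt}{t+|M|^2}\,G_L^T(t)\,X\,G_R(t),\qquad G_{L,R}(t)=(t+m_{L,R}^2)^{-1}.\tag{6}
$$

This form is exact in the flavor violation. As shown in Appendix B, the vacuum constraints take the form

$$
|\ell^TXr|^2\le m^2(\ell,r)\,K(\ell,r),\qquad m^2(\ell,r)=\ell^\dagger m_L^2\ell+r^\dagger m_R^2r,\tag{7}
$$

for all unit vectors $\ell$ and $r$ in generation space. Here $K$ is a quartic coupling along the corresponding field direction.

We fix unit vectors $\xi$ and $\eta$ for the external fermions, and define

$$
\ell_t=\frac{G_L\xi}{\|G_L\xi\|},\quad r_t=\frac{G_R\eta}{\|G_R\eta\|},\quad z_L=t\,\xi^\dagger G_L\xi,\quad z_R=t\,\eta^\dagger G_R\eta,\quad z=z_Lz_R.\tag{8}
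$$

The functions $z_L$, $z_R$ and $z$ increase from 0 to 1 as $t$ goes from 0 to $\infty$. Our basic inequality is the following. *If Eq. (7) holds, and $k$ is a function such that $K(\ell_t,r_t)\le k(z(t))$ for all $t$, then*

$$
\big|\xi^TJ[M;X]\,\eta\big|^2\le\int_0^1k(z)\,dz\tag{9}
$$

*for any $M$, $m_L^2$ and $m_R^2$.*

To prove it, we use $1-tG_L=m_L^2G_L$ and $0\le tG_L\le1$, which give

$$
\frac{dz_L}{dt}=\|G_L\xi\|^2\,\ell_t^\dagger m_L^2\ell_t,\qquad t^2\|G_L\xi\|^2\le z_L,\tag{10}
$$

and the same relations for $R$. Let $f(t)=t\,(G_L\xi)^TX(G_R\eta)$. Eqs. (7) and (10) imply

$$
|f|^2\le t^2\|G_L\xi\|^2\|G_R\eta\|^2\,m^2(\ell_t,r_t)\,k(z)\le\left(\frac{dz_L}{dt}z_R+z_L\frac{dz_R}{dt}\right)k(z)=\frac{dz}{dt}\,k(z).
$$

Since $\xi^TJ\eta=\int_0^\infty dt\,M^*f/(t+|M|^2)$, the Cauchy-Schwarz inequality gives

$$
|\xi^TJ\eta|^2\le\int_0^\infty\frac{|M|^2\,dt}{(t+|M|^2)^2}\int_0^\infty|f|^2dt\le\int_0^1k(z)\,dz,\tag{11}
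$$

because the first integral equals 1. This proves Eq. (9).

### 3.2 Bound on the diagonalizing matrices

Let $P=1-\mathbf e_3\mathbf e_3^T$, and let $\|\cdot\|$ denote the operator norm for matrices. By definition, $Y^{\rm SM}_\psi R_\psi\mathbf e_3=y_\psi L_\psi^*\mathbf e_3$. Since $PY_\psi=0$, we obtain

$$
y_\psi\sin\theta_L^\psi=\|P\Delta_\psi R_\psi\mathbf e_3\|\le\|P\Delta_\psi\|.\tag{12}
$$

No expansion in $\Delta_\psi$ is made here, so this relation also holds when the correction is enhanced by $\tan\beta$.

To bound $\|PJ\|$, we take $\xi\perp\mathbf e_3$ and any $\eta$. The loop can rotate $\ell_t$ toward the third generation, where $K$ is larger. This rotation is limited in two ways.

First, Eq. (10) gives

$$
|\xi^\dagger\ell_t|^2=\frac{z_L^2}{t^2\|G_L\xi\|^2}\ge z_L\ge z,
$$

and hence $|(\ell_t)_3|^2\le1-z$.

Second, let $G$ be a positive matrix with eigenvalues in $[\lambda,\lambda e^{2\sigma}]$. Every unit vector $\xi$ satisfies the Kantorovich inequality

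$$
\|G\xi\|\le\cosh\sigma\;\xi^\dagger G\xi.\tag{13}
$$

It follows by taking the expectation value of $(G-\lambda)(\lambda e^{2\sigma}-G)\ge0$ and maximizing the resulting bound on $\|G\xi\|^2$ over $\lambda$. The eigenvalue ratio of $G_L(t)$ never exceeds that of $m_L^2$, and so $|(\ell_t)_3|\le\tanh\sigma_L$. This is also true for unmixed $m_L^2$, where $(\ell_t)_3=0$.

We now use Eq. (9), together with $\int_0^1\min(1-z,\tanh^2\sigma_L)\,dz=n_L$. For constants $K_0,K_1\ge0$, we find

$$
K(\ell,r)\le K_0+K_1|\ell_3|^2\quad\Longrightarrow\quad\|PJ[M;X]\|^2\le K_0+n_LK_1.\tag{14}
$$

The right-handed angles are treated by transposition.

## 4 Results

We call the vacuum *stable* if it is the global minimum of the potential. We call it *long-lived* if its bounce action exceeds $B_0=400$, as in Ref. [7]. The two cases are described by

$$
\kappa[\Lambda]=\begin{cases}\sqrt\Lambda&\text{(stable)},\\[4pt]\sqrt{\dfrac{81}{64}\Lambda+\dfrac{729\pi^2}{16B_0}}&\text{(long-lived)}.\end{cases}\tag{15}
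$$

The loop factors $\epsilon_\psi=\sum_a|C_a^\psi|$ are

$$
\epsilon_u=\frac{2\alpha_s}{3\pi}+\frac{g'^2}{72\pi^2},\qquad\epsilon_d=\frac{2\alpha_s}{3\pi}+\frac{g'^2}{144\pi^2},\qquad\epsilon_e=\frac{g'^2}{16\pi^2}.
$$

We insert the constraints of Appendix B into Eq. (14), add the remaining loops from Appendix A, and use Eq. (12). For the up-type quarks, this gives

$$
y_t\sin\theta^u_L\le\epsilon_u\,\kappa\!\left[(1+2n_L)h_t^2\sin^2\beta\right]+\gamma^u_L\,p_L\,h_t\cos\beta.\tag{16}
$$

For $\psi=d,e$, we obtain two bounds,

$$
y_\psi\sin\theta^\psi_L\le\epsilon_\psi\,\kappa\!\left[h_\psi^2(\cos^2\beta+n_L\sin^2\beta)+\tfrac12c\,g_Z^2\right]+\gamma^\psi_L\,p_L\,h_\psi\sin\beta,\tag{17}
$$

$$
y_\psi\sin\theta^\psi_L\le\epsilon_\psi\zeta_\psi\cos\beta\;\kappa\!\left[(1+2n_L)h_\psi^2\right]+\delta_\psi\sinh\sigma_L\cosh\sigma_R+\gamma^\psi_L\,p_L\,h_\psi\sin\beta.\tag{18}
$$

The bounds on $\theta_R^\psi$ follow by exchanging $L\leftrightarrow R$. The new symbols are as follows.

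- $\gamma^\psi_{L,R}$ are electroweak loop factors, of size $4\times10^{-3}$ or less (Appendix A).
- $\delta_\psi$ is the size of the $\mu$-induced gaugino correction to $y_\psi$, defined in Eq. (24).
- $\zeta_\psi^2=1+m_A^2/(m_{L,\min}^2+m_{R,\min}^2)$.

Eqs. (16) and (17) use the light Higgs direction. Eq. (18) treats the two terms of $X_{d,e}$ separately and uses the $H_d$ direction for the A-term. Note that with $n_L=p_L=1/2$, Eqs. (16) and (17) contain no superpartner mass.

For a stable vacuum and unmixed sfermion masses, the bounds cannot be improved. To first order in the angles,

$$
\sup\,\sin\theta^u_{L,R}=\epsilon_u\frac{h_t\sin\beta}{y_t}\simeq\epsilon_u,\qquad\sup\,\sin\theta^{d,e}_{L,R}=\epsilon_{d,e}\frac{h_{d,e}\cos\beta}{y_{d,e}},\tag{19}
$$

where the second relation is for $\zeta_\psi\to1$. The upper limits are Eqs. (16) and (18) with $\sigma=0$. Appendix C gives soft terms which approach them, with a vacuum that is stable against all scalar fields of the minimal SUSY SM. For arbitrary masses and large $\tan\beta$, the maximal up-type angle thus lies between $\epsilon_u$ and $\sqrt2\,\epsilon_u$.

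We evaluate the bounds in Table 1. The inputs are rounded SM running couplings (see, e.g., Ref. [12]), with $g^2=0.39$, $g'^2=0.135$ and $\tan\beta=49$. We set $h_t\sin\beta=y_t$ and $h_\tau\cos\beta=y_\tau$. We take $h_b\cos\beta=1.3\,y_b$, which represents the correction needed for Yukawa unification.

| $M_{\rm SUSY}$ | 2 TeV | 10 TeV | 100 TeV |
|---|---|---|---|
| $\alpha_s$ | 0.083 | 0.072 | 0.060 |
| $y_t$ | 0.82 | 0.77 | 0.71 |
| $u$: stable, unmixed | 17.8 | 15.5 | 12.9 |
| $u$: stable, arbitrary masses | 25.2 | 21.9 | 18.3 |
| $u$: long-lived, unmixed | 30.5 | 27.5 | 24.2 |
| $u$: long-lived, arbitrary masses | 36.5 | 32.6 | 28.2 |
| $d$: stable, unmixed, $\zeta_d=1$ | 23.0 | 20.0 | 16.7 |
| $e$: stable, unmixed, $\zeta_e=1$ | 0.85 | 0.85 | 0.85 |
| $\lvert s_{13}^{uL}\rvert$ of Ref. [10] | 0.27 | 1.5 | 8.2 |

*Table 1: Upper bounds on $\sin\theta_{L,R}$, in units of $10^{-3}$. The first two rows are inputs. The last row shows the earlier numerical maximum in the same units.*

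The up-type bounds decrease with the SUSY scale, essentially as $\alpha_s$ does. The growth found in Ref. [10] therefore cannot continue far. At 100 TeV, no choice of soft terms with a stable vacuum can exceed their value by more than a factor of about 2.2.

On the other hand, their value is not the maximum once non-universal masses are allowed. One point of Appendix C gives $10\times10^{-3}$ for both $\theta_L^u$ and $\theta^u_R$, together with a 19% correction to $y_b$. Note that the running in Ref. [10] generates off-diagonal sfermion masses. Their results are therefore not subject to the rows marked "unmixed".

Next, we turn to the CKM matrix. The element $|V_{tb}|$ is the cosine of the angle between the third columns of $L_u$ and $L_d$. The triangle inequality gives

$$
\sqrt{|V_{ub}|^2+|V_{cb}|^2}\le\sin\theta_L^u+\sin\theta_L^d.\tag{20}
$$

The measured left-hand side is $0.042$ [12], and it grows slowly with the scale. Two conclusions follow.

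First, $V_{cb}$ cannot be generated in the up sector ($\theta^d_L=0$) for $M_{\rm SUSY}\ge2$ TeV, whatever the soft terms are, if the vacuum is long-lived. This holds for all $\tan\beta\ge1.3$, because the last term of Eq. (16) adds at most $1.5\times10^{-3}$ to the angle. It answers the question of Ref. [5] within our approximations. At 2 TeV, the margin is comparable to the two-loop corrections, which are of order 10% [13]. At 10 TeV and above, it exceeds 20%.

Second, suppose that the vacuum is stable, the masses are unmixed and $\zeta_d\simeq1$. The two quark sectors together then give at most $0.036$ at 10 TeV and $0.030$ at 100 TeV. A radiative $V_{cb}$ at these scales needs off-diagonal squark masses, a metastable vacuum, or $m_A$ at least comparable to the squark masses. The first option is the second term of Eq. (18), and is the mechanism of Ref. [3].

For the charged leptons, Eq. (17) gives a bound valid for every spectrum. With $h_\tau=0.5$ and $y_\tau=0.0103$, we find $\sin\theta^e_L\lesssim0.15$ and $\sin\theta_R^e\lesssim0.07$ for a stable vacuum. For a long-lived vacuum, the values are $0.21$ and $0.13$. The atmospheric mixing angle therefore cannot come from these corrections.

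Finally, we comment on what is not obtained. For the down-type quarks at $\tan\beta\simeq50$, Eq. (17) allows angles of order one, so that a useful bound needs the spectrum dependence of Eq. (18). The $(1,2)$ angles are not restricted. We have not imposed flavor-changing neutral current limits or the Higgs mass, which can only lower the maxima.

## 5 Conclusion

We studied the mixing angles induced by SUSY threshold corrections when the tree-level Yukawa matrices are aligned, as in the minimal $SO(10)$ GUT. We showed that the gaugino loop is bounded by an average of the quartic coupling which stabilizes the vacuum. This gives closed-form limits for arbitrary soft terms, in place of numerical maxima for particular ones.

For a stable vacuum and unmixed sfermion masses, the maximal up-type angle is $\epsilon_u\simeq2\alpha_s/3\pi$. General mass matrices can raise it by at most a factor $\sqrt2$, and the bound for a long-lived vacuum is about $2\epsilon_u$. The exact maxima in these two more general cases remain to be found. In all cases, the up-type angle can exceed $|V_{ub}|$ but cannot reach $|V_{cb}|$.

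## A SUSY threshold corrections

In the decoupling limit, the chirality-flipping self-energies [11] can be written as

$$
\Delta_\psi=-\sum_{a=1,3}C_a^\psi J[M_a;X_\psi]+b_\psi\left(\Gamma_L^TY_\psi+Y_\psi\Gamma_R\right)+\Delta_\psi^{\tilde H},\tag{21}
$$

where $b_u=\cos\beta$, $b_{d,e}=\sin\beta$ and

$$
C_3^{u,d}=\frac{2\alpha_s}{3\pi},\qquad C_3^e=0,\qquad(C_1^u,C_1^d,C_1^e)=\left(\frac29,-\frac19,1\right)\frac{g'^2}{16\pi^2}.
$$

For diagonal masses, $J_{ij}=M^*X_{ij}\,I(m_{Li}^2,m_{Rj}^2,|M|^2)$, with the usual function

$$
I(x_1,x_2,x_3)=\int_0^\infty\frac{t\,dt}{(t+x_1)(t+x_2)(t+x_3)}.
$$

The higgsino loop $\Delta^{\tilde H}_\psi$ has a Yukawa matrix at each external leg. It contributes only to the $(3,3)$ element and drops out of Eq. (12).

The matrices $\Gamma_{L,R}$ come from gaugino-higgsino loops. $\Gamma_L$ has a wino and a bino term, and $\Gamma_R$ has a bino term. Each term is a complex coefficient times

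$$
\Pi=|\mu M_a|\int_0^\infty\frac{t\,G_{L,R}(t)\,dt}{(t+|\mu|^2)(t+|M_a|^2)}.\tag{22}
$$

The sums of the moduli of these coefficients are

$$
\gamma^\psi_L=\frac{\frac32g^2+|\mathcal Y_L|g'^2}{16\pi^2},\qquad\gamma^\psi_R=\frac{|\mathcal Y_R|g'^2}{16\pi^2},
$$

where $(|\mathcal Y_L|,|\mathcal Y_R|)=(\frac16,\frac23)$, $(\frac16,\frac13)$ and $(\frac12,1)$ for $u$, $d$ and $e$.

To bound these terms, we note that Eq. (13) with $\xi=\mathbf e_3$ gives

$$
\|G\mathbf e_3\|\le G_{33}\cosh\sigma,\qquad\|PG\mathbf e_3\|\le G_{33}\sinh\sigma\tag{23}
$$

for $G=G_{L,R}(t)$ and their transposes. These relations are trivially true for unmixed masses.

From $0\le tG\le1$ and the Cauchy-Schwarz inequality, $0\le\Pi\le1$. Hence $\|P\Pi\mathbf e_3\|=\|P(\Pi-\frac12)\mathbf e_3\|\le\frac12$. Eq. (23) also gives $\|P\Pi\mathbf e_3\|\le\sinh\sigma$. Since $PY_\psi=0$, the second term of Eq. (21) contributes at most $b_\psi\gamma_L^\psi p_Lh_\psi$ to $\|P\Delta_\psi\|$.

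For Eq. (18), we also need the part of $X_{d,e}$ proportional to $\mu Y_\psi$. The matrix in the integrand of $J[M;Y_\psi]$ is $h_\psi(G_L^T\mathbf e_3)(\mathbf e_3^TG_R)$, and its $(3,3)$ element has a fixed sign. By Eq. (23), this part contributes at most $\delta_\psi\sinh\sigma_L\cosh\sigma_R$, where

$$
\delta_\psi=|\mu|\sin\beta\sum_a|C_a^\psi|\,\big|J[M_a;Y_\psi]_{33}\big|.\tag{24}
$$

## B Constraints from the vacuum

In the decoupling limit, the electroweak vacuum is at the origin with $V=0$. The Higgs mass terms are $m_A^2|H_\perp|^2$, where $H_\perp=\cos\beta\,H_u-\sin\beta\,\tilde H_d$ and $\tilde H_d$ is the conjugate doublet.

We first consider the light Higgs direction,

$$
H_u^0=\phi\sin\beta,\quad H_d^0=\phi\cos\beta,\quad\tilde\psi=\sqrt c\,\phi\,\ell,\quad\tilde\psi^c=\sqrt c\,\phi\,r,
$$

with real $\phi$ and aligned colors. All D-terms vanish for $\psi=u$, while $V_D=g_Z^2c^2\phi^4/2$ for $\psi=d,e$. Choosing the phase of $\ell$ to make the cubic term negative, we find

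$$
V=c\,\phi^2\left[m^2(\ell,r)-2\phi\,|\ell^TX_\psi r|+\phi^2K_\psi\right],\tag{25}
$$

where

$$
\begin{aligned}
K_u&=h_t^2\left[\sin^2\beta\,(|\ell_3|^2+|r_3|^2)+c\,|\ell_3r_3|^2\right]\\
&\le h_t^2\sin^2\beta\,(1+2|\ell_3|^2),\\
K_{d,e}&=h_\psi^2\left[\cos^2\beta\,(|\ell_3|^2+|r_3|^2)+c\,|\ell_3r_3|^2\right]+\tfrac12c\,g_Z^2\\
&\le h_\psi^2(\cos^2\beta+\sin^2\beta\,|\ell_3|^2)+\tfrac12c\,g_Z^2.
\end{aligned}\tag{26}
$$

We used $|r_3|\le1$ and $c=\sin^2\beta-\cos^2\beta$. Requiring $V\ge0$ for all $\phi$ gives Eq. (7) with $K=K_\psi$.

For $\psi=d,e$, we also consider the D-flat direction $H_d^0=\phi$, $H_u=0$, $\tilde\psi=\phi\,\ell$, $\tilde\psi^c=\phi\,r$. The potential is Eq. (25) with $c\to1$, $X_\psi\to A_\psi$ and

$$
\begin{aligned}
m^2(\ell,r)&\to m^2(\ell,r)+m_A^2\sin^2\beta\le\zeta_\psi^2\,m^2(\ell,r),\\
K_\psi&\to h_\psi^2(|\ell_3|^2+|r_3|^2+|\ell_3r_3|^2)\le h_\psi^2(1+2|\ell_3|^2).
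\end{aligned}\tag{27}
$$

Thus $A_\psi/\zeta_\psi$ obeys Eq. (7) with this quartic coupling. When $\ell$ and $r$ are basis vectors, this direction reproduces the CCB bound of Ref. [6].

For a metastable vacuum, we use the variational form of the bounce action [14]. Let $T=\int d^4x\sum|\partial\Phi|^2$ and $U=\int d^4x\,V$, where the sum runs over the scalar fields. The least bounce action is the minimum of $T^2/(4|U|)$ over configurations with $U<0$, whenever this minimum exists. Otherwise, we define the action by the infimum. A long-lived vacuum then requires

$$
U+\frac{T^2}{4B_0}\ge0
$$

for every configuration.

We insert $\phi=\phi_0e^{-x^2/x_0^2}$ into Eq. (25). Using $\int d^4x\,\phi^n=\pi^2x_0^4\phi_0^n/n^2$ and $T=(1+2c)\pi^2x_0^2\phi_0^2$, the condition becomes

$$
\frac{m^2(\ell,r)}4-\frac{2\phi_0}9|\ell^TXr|+\phi_0^2\left[\frac K{16}+\frac{\pi^2(1+2c)^2}{4cB_0}\right]\ge0
$$

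for all $\phi_0$. Since $\tan\beta\ge1.3$, we have $1/4\le c\le1$ and $(1+2c)^2/c\le9$. The discriminant then gives Eq. (7) with

$$
K\to\frac{81}{64}K+\frac{729\pi^2}{16B_0}.\tag{28}
$$

The same steps apply to the $H_d$ direction. This replacement is linear in $K$, so it commutes with the average in Eq. (14) and leads to Eq. (15).

As a check, for degenerate squarks of mass $m$ and $h_t=0.8$, Eq. (28) gives $|(A_u)_{23}|\lesssim1.97\,m$ at large $\tan\beta$. The numerical bounce solutions of Ref. [7] give $1.76\,m$. Our limit is slightly weaker, as a necessary condition should be.

## C Maximal SUSY threshold correction

At the SUSY scale, we take

$$
\begin{gathered}
m_\Phi^2={\rm diag}(m^2+m_0^2,\ m^2+m_0^2,\ m_0^2),\qquad A_\psi=m\,h_\psi\,(\mathbf e_1\mathbf e_3^T+\mathbf e_3\mathbf e_1^T),\\
|M_1|=|M_3|=m,
\end{gathered}\tag{29}
$$

for all five sfermion multiplets $\Phi=Q,U^c,D^c,L,E^c$. The A-terms have the off-diagonal texture of Ref. [10]. We choose the sign of $M_1$ so that the gluino and bino loops add in the sector considered.

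The only non-zero elements of $Y^{\rm SM}_\psi$ are $(3,3)$, $(1,3)$ and $(3,1)$, and the last two are equal. Hence $\tan\theta_L=\tan\theta_R=|(\Delta_\psi)_{13}|/y_\psi$. With $\rho=m_0^2/m^2$,

$$
|(\Delta_u)_{13}|=\epsilon_uh_t\sin\beta\,F(\rho),\qquad|(\Delta_{d,e})_{13}|=\epsilon_{d,e}h_{d,e}\cos\beta\,F(\rho),\tag{30}
$$

where

$$
F(\rho)=I(1+\rho,\rho,1)=\frac{1+\rho}\rho\ln(1+\rho)+\frac{\rho\ln\rho}{1-\rho}.
$$

We have $F=0.78$, $0.89$ and $0.96$ for $m/m_0=3$, 5 and 10, and $F\to1$ as $\rho\to0$. This limit gives Eq. (19), provided that the vacuum is stable.

To show stability, we note that the A-terms equal $m\sum_\Phi\Phi_1\,\partial W/\partial\Phi_3+{\rm h.c.}$ This is the familiar form generated by SUSY breaking in the Kähler potential, and it allows us to complete squares. Let $N$ be the sum of $|\Phi_i|^2$ over all sfermions, and let $x=|H_u|^2+|H_d|^2$. The full potential is

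$$
V=\sum_\Phi\left|\frac{\partial W}{\partial\Phi_3}+m\Phi_1^*\right|^2+m^2\sum_\Phi|\Phi_2|^2+m_0^2N+m_A^2|H_\perp|^2+V_D+V_\mu,\tag{31}
$$

where

$$
V_\mu=\left|\frac{\partial W}{\partial H_u}\right|^2+\left|\frac{\partial W}{\partial H_d}\right|^2-|\mu|^2x.
$$

For $\mu=0$, every term is non-negative, so the vacuum is stable for any $m_A$ and $\tan\beta$. Taking $m_A\ll m_0\ll m$ gives $\zeta_\psi\to1$ and completes the proof of Eq. (19).

The vacuum remains stable for a sizable $\mu$. Let $h$ be the largest of $h_t$, $h_b$ and $h_\tau$, and assume

$$
\tan\beta\ge45,\qquad m_A\ge5|\mu|,\qquad|\mu|^2\le\frac{0.9\,m_0^2}{1+2h^2/g_Z^2}.\tag{32}
$$

Clearly $V_\mu\ge-|\mu|^2x$. Keeping only the cross terms of the two squares, we also have

$$
V_\mu\ge-2|\mu|h\Big[|H_u|\big(|Q||D^c|+|L||E^c|\big)+|H_d||Q||U^c|\Big]\ge-|\mu|h\sqrt x\,N.
$$

There are three cases.

1. If $|\mu|h\sqrt x\le m_0^2$, then $m_0^2N+V_\mu\ge0$.

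2. If $|H_d|^2\ge x/20$, then $|H_\perp|\ge\sin\beta\,|H_d|-\cos\beta\,|H_u|\ge\sqrt x/5$. Hence $m_A^2|H_\perp|^2+V_\mu\ge0$.

3. Otherwise, $|H_u|^2-|H_d|^2>0.9\,x$ and $x>m_0^4/(|\mu|h)^2$. We rotate $H_u$ into its neutral component and keep only the D-term of the $Z$ boson. All fields satisfy $|T_3-Q_{\rm em}\sin^2\theta_W|\le1/2$, so $V_D\ge g_Z^2\mathcal D^2/8$ with $\mathcal D=\max(0,\,0.9\,x-N)$. Therefore,
$$
V\ge m_0^2(0.9\,x-\mathcal D)+\frac{g_Z^2}8\mathcal D^2-|\mu|^2x\ge(0.9\,m_0^2-|\mu|^2)\,x-\frac{2m_0^4}{g_Z^2}\ge0,
$$
where the last step uses Eq. (32).

Thus $V\ge0$ everywhere. With the 100 TeV inputs of Table 1 and $h=0.71$, Eq. (32) allows $|\mu|=0.55\,m_0$. For $m=3m_0$, Eq. (30) gives $\sin\theta^u_{L,R}=10\times10^{-3}$. The gluino loop then changes the bottom Yukawa coupling by the fraction

$$
\frac{2\alpha_s}{3\pi}\,|\mu|\,m\tan\beta\;I(m_0^2,m_0^2,m^2)=0.19.
$$

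This is close to the 23% assumed in Table 1 for Yukawa unification. We have not derived this point from a GUT-scale boundary condition.

## References

[1] L. J. Hall, V. A. Kostelecky and S. Raby, Nucl. Phys. B **267**, 415 (1986); L. J. Hall, R. Rattazzi and U. Sarid, Phys. Rev. D **50**, 7048 (1994).

[2] T. Blazek, S. Raby and S. Pokorski, Phys. Rev. D **52**, 4151 (1995), hep-ph/9504364.

[3] C. Hamzaoui and M. Pospelov, hep-ph/9803354; K. S. Babu, B. Dutta and R. N. Mohapatra, hep-ph/9812421.

[4] J. Ferrandis and N. Haba, hep-ph/0404077; A. Crivellin and U. Nierste, Phys. Rev. D **79**, 035018 (2009), arXiv:0810.1613.

[5] A. Crivellin, L. Hofer, U. Nierste and D. Scherer, Phys. Rev. D **84**, 035030 (2011), arXiv:1105.2818.

[6] J. A. Casas and S. Dimopoulos, Phys. Lett. B **387**, 107 (1996), hep-ph/9606237.

[7] J.-h. Park, arXiv:1011.4939.

[8] N. Arkani-Hamed, H.-C. Cheng and L. J. Hall, hep-ph/9601262; F. Borzumati, G. R. Farrar, N. Polonsky and S. Thomas, hep-ph/9902443; A. Thalapillil and S. Thomas, arXiv:1411.7362.

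[9] W. Altmannshofer, C. Frugiuele and R. Harnik, arXiv:1409.2522.

[10] Y. Muramatsu and Y. Shigekami, arXiv:1911.10532.

[11] A. Crivellin, L. Hofer and J. Rosiek, JHEP **1107**, 017 (2011), arXiv:1103.4272.

[12] S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312.

[13] A. Crivellin and C. Greub, Phys. Rev. D **87**, 015013 (2013), arXiv:1210.7453.

[14] S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. **58**, 211 (1978); K. Blum, M. Honda, R. Sato, M. Takimoto and K. Tobioka, arXiv:1611.04570.
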